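\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newcommand{\IP}{Ioffe-Pritchard}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rr}{\bm{r}}
\newcommand{\nn}{\bm{n}}
\newcommand{\pp}{\bm{p}}
\newcommand{\BB}{\bm{B}}

\begin{document}

\title{From the magnetic double well to arbitrary time-averaged potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that time averaging, which made the purely magnetic
double well possible, can give a trap any smooth shape. Nine coil currents
suffice to generate an arbitrary three-dimensional potential exactly, on top of
a sufficiently strong radial harmonic confinement. Near a point, every smooth
potential with positive Laplacian can be generated, which is a converse to
Wing's theorem. We also find a restriction beyond that theorem: at any field
strength, a lattice of amplitude $A$ and wave number $k$ filling a region of
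radius $R$ needs a radial curvature of order $Ak^3R$, and this order is
attained. Finally, we determine the highest barrier of a frequency-matched
double well. It is between 2.1 and 4.2 times that of the double TOP trap,
depending on the width of the harmonic region.
\end{abstract}

\maketitle

\section{Introduction}

An atom whose spin follows a magnetic field $\BB$ has a potential energy
proportional to $|\BB|$. Maxwell's equations restrict this potential. In free
space its Laplacian is non-negative, so that it has no isolated maximum
\cite{Wing}. Further constraints on static traps concern their frequencies and
the positions of their stationary points \cite{Sackett,Gerritsma}. More freedom
is gained by modulating the field rapidly, as in the time orbiting potential
(TOP) \cite{Petrich}. A rotating field turns an \IP\ trap with negative offset
into a double well \cite{Thomas02,Tiecke}. Tiecke \emph{et al.}\ \cite{Tiecke}
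condensed atoms in this double TOP and showed how to match its frequencies to
those of a single trap, and such double wells have served as atomic colliders
\cite{Buggle,Thomas04}. Later work has produced static double wells on chips
\cite{Esteve}, proposed toroidal traps based on moving field sources \cite{West}, and
controlled the anharmonicity of the TOP \cite{Moan}. A wider range of shapes has
been sought by adding radio-frequency dressing \cite{Courteille,Lesanovsky} or
by painting with a laser beam \cite{Henderson}. To our knowledge it has remained
open which shapes magnetic time averaging alone can produce.

In this paper we address that question for time-averaged potentials (TAP) with
arbitrary waveforms. There are two cases. If only the profile along the
$z$-axis is prescribed, a single convexity condition is necessary and
sufficient. If the potential is prescribed in a volume, we paint it with the
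zero line of a moving quadrupole field. This gives every smooth potential up to
a radial harmonic term, and we determine how large that term must be for a
lattice. As an example we return to the double well and find its optimal form.
The work is theoretical. It uses the same adiabatic, time-averaged description
as reference \cite{Tiecke} and does not apply to dressed potentials.

\section{Trap geometry}

We write the potential as
\begin{equation}
U=\mu u,\qquad u(\rr)=\langle|\BB(\rr,t)|\rangle ,
\end{equation}
where $\mu$ is the magnetic moment and the brackets denote the average over a
modulation period. At each instant $\BB$ is free of divergence and curl in a
neighbourhood of the closed region considered, and the average of its maximum
is finite. Only the probability distribution of the field configurations enters
$u$. We call a function \emph{realisable} if it differs from such a $u$ by a
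constant. Section \ref{sec:zeros} explains how to pass from a distribution to
a waveform.

Realisable functions can be added. If $\BB_1$ gives $u_1$ and $\BB_2$ gives
$u_2$, then applying $2\BB_1$ and $2\BB_2$ for half a period each gives
$u_1+u_2$. Below, $\D_R$ is the ball of radius $R$ about the origin,
$\rho^2=x^2+y^2$, and $C$ and $c$ are positive constants that may change from
line to line.

We shall need Wing's theorem in a quantitative form, which goes back to Stein
and Weiss \cite{SteinWeiss}. Let $G_{ij}=\partial_iB_j$, and let $|\cdot|$
applied to a tensor be the root of the sum of its squared components. For
$f=(|\BB|^2+\eta^2)^{1/2}$ with $\eta>0$,
\begin{equation}
\nabla^2f=\frac{|G|^2}{f}-\frac{|G\BB|^2}{f^3}. \label{equ:Lap}
\end{equation}
Since $G$ is symmetric and traceless, $|G\BB|^2\le\frac23|G|^2|\BB|^2$.
Integrating against a non-negative test function and letting $\eta\to0$ shows
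by monotone convergence that $|G|^2/|\BB|$ is locally integrable. By dominated
convergence $F=\nabla^2|\BB|$ is then a locally integrable function, with
\begin{equation}
\frac{|G|^2}{3|\BB|}\le F\le\frac{|G|^2}{|\BB|}. \label{equ:Kato}
\end{equation}
A non-uniform field is analytic and has $G\neq0$ almost everywhere. Hence a
function realisable in a ball is either constant or has
$\nabla^2u=\langle F\rangle>0$ almost everywhere.

The field of the pinch coils, with curvature $\beta$ and offset $B_0$, is
\begin{equation}
\bm{P}=\left(-\tfrac12\beta xz,\,-\tfrac12\beta yz,\,
B_0+\tfrac12\beta z^2-\tfrac14\beta\rho^2\right). \label{equ:Pinch}
\end{equation}

\subsection{Axial profiles ($\rho=0$)}

On the segment $|z|\le L$ of the axis we define the mean curvature of the
field as $\bar\beta=\langle\max_z|\partial_z^2\BB|\rangle$.

\emph{A Lipschitz function $V(z)$ is realisable on the segment with
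$\bar\beta\le\beta$ if and only if $V+\frac12\beta z^2$ is convex.}

The condition is necessary because at every instant
\begin{equation}
|\BB(z+h)|+|\BB(z-h)|\ge2|\BB(z)|-h^2\max|\partial_z^2\BB| ,
\end{equation}
and this inequality can be averaged. Conversely, a convex Lipschitz function
$W$ equals $\int|z-\zeta|\,\nu(d\zeta)$ up to a constant, where $\nu$ is the
positive measure $W''/2$ together with a point mass at one end of the segment
to fix the slope. Let $\alpha$ be the total mass of $\nu$. The quadrupole field
$\alpha(-x/2,-y/2,z-\zeta)$, with $\zeta$ distributed as $\nu/\alpha$, realises
$W$ and has no curvature. The field $\bm P$ with $B_0\le-\frac12\beta L^2$
realises $-\frac12\beta z^2$. Adding the two, with $W=V+\frac12\beta z^2$,
gives $V$.

In particular, the barrier between two wells at $z=\pm a$ obeys
\begin{equation}
u(0)-\tfrac12[u(a)+u(-a)]\le\tfrac12\bar\beta a^2 \label{equ:Barrier}
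\end{equation}
whatever the coils and the waveform.

The lattice $A\cos kz$ with $kL\ge\pi$ needs exactly $\bar\beta=Ak^2$. Let $M$
be the average of the largest field in $\D_{2L}$. The construction has
$M\le C\beta L^2$, and the interior estimates for harmonic functions give
$\bar\beta\le CM/L^2$ for any field. The largest amplitude is therefore of
order $M/(kL)^2$.

A static field does exponentially worse. Suppose that $|\BB|$ is alternately at
least $q+A$ and at most $q-A$ at $N$ points of the segment. Then $q\ge A$, and
$|\BB|^2-q^2$ alternates in sign with modulus at least $A^2$. No polynomial of
degree $N-2$ can approximate it with a uniform error below $A^2$. On the other
hand $\BB\cdot\BB$ extends holomorphically to within $cL$ of the segment, where
it is bounded by $CM^2$. Bernstein's approximation theorem then provides such a
polynomial with error $CM^2e^{-cN}$. Hence $A\le CMe^{-cN}$, whereas a TAP
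reaches order $M/N^2$.

\subsection{Three-dimensional profiles ($\nabla^2u>0$)}

An axial construction leaves the transverse confinement uncontrolled. To
prescribe the potential in a volume we use a two-dimensional quadrupole of
variable position and orientation. For an orthonormal frame
$(\bm e_1,\bm e_2,\nn)$ and a point $\pp$ orthogonal to $\nn$, let
\begin{equation}
\bm Q=\alpha\,[\bm e_1\,\bm e_1\!\cdot(\rr-\pp)-\bm e_2\,\bm e_2\!\cdot(\rr-\pp)].
\end{equation}
Then $|\bm Q|=\alpha d$, where $d=|\nn\times(\rr-\pp)|$ is the distance to the
zero line. All these fields are combinations of five gradients and three
homogeneous fields. A bar over a function of $\nn$ will denote its average
over the unit sphere.

Let $W$ be a $C^4$ function that vanishes outside $\D_L$. Since
$\nabla^4r=-8\pi\delta(\rr)$, we have
$W(\rr)=-(8\pi)^{-1}\int|\rr-\rr'|\,\nabla^4W(\rr')\,d^3r'$. We insert
$|\bm v|=(4/\pi)\overline{|\nn\times\bm v|}$ and integrate first along $\nn$.
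This gives
\begin{align}
W(\rr)&=-\frac1{2\pi^2}\,\overline{\int d\,X(\nn,\pp)\,d^2p}\,, \label{equ:Rep}\\
X(\nn,\pp)&=\int\nabla^4W(\pp+t\nn)\,dt .
\end{align}
Equation \ref{equ:Rep} is a version of X-ray inversion \cite{Helgason}.
Representations of a similar kind are used for neural networks \cite{Ongie}.
The density $X$ vanishes for $p\ge L$ and integrates to zero over $\pp$, so it
cannot be a distribution of dwell times by itself.

We make it positive with a background whose potential is exactly harmonic. Let
\begin{equation}
\sigma(\pp)=\frac1{2\pi L\sqrt{L^2-p^2}}\qquad(p<L)
\end{equation}
and $\sigma=0$ otherwise. This is the projection onto a plane of the uniform
distribution on a sphere. Its projection onto any line is therefore uniform on
$[-L,L]$, and for that distribution the mean distance from a point $|s|\le L$
is $(L^2+s^2)/2L$. The length of a planar vector is $\pi/2$ times the mean
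modulus of its projections. It follows that for $r\le L$
\begin{equation}
\int d\,\sigma(\pp)\,d^2p=\frac{\pi L}4+\frac{\pi}{8L}|\nn\times\rr|^2 .
\end{equation}

Now choose a bounded function $K(\nn)$ with
\begin{equation}
K(\nn)\ge\frac{L^2}{\pi}\max_{\pp}|X(\nn,\pp)| . \label{equ:K}
\end{equation}
Because $\sigma\ge1/2\pi L^2$ for $p<L$, the density
\begin{equation}
\nu(\nn,\pp)=K(\nn)\,\sigma(\pp)-X(\nn,\pp)/2\pi^2
\end{equation}
is non-negative. Its total mass is $\overline K$. We fix the gradient at
$\alpha=\overline K$ and distribute the zero line according to $\nu/\alpha$.
Throughout $\D_L$ the result is
\begin{equation}
u_Q=W+\frac{\pi L}4\overline K+\frac{\pi}{8L}\,\overline{K\,|\nn\times\rr|^2}\,.
\label{equ:Paint}
\end{equation}
For the constant $K=12L\gamma/\pi$ the last term is $\gamma r^2$. Since
$|X|\le2L\max|\nabla^4W|$, we conclude that $W+\gamma r^2$ is realisable in
$\D_L$ whenever
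\begin{equation}
\gamma\ge\tfrac16L^2\max|\nabla^4W| . \label{equ:Gamma}
\end{equation}

The pinch coils, a ninth current, remove the background along the axis.

\emph{Let $V$ be any $C^4$ function vanishing outside $\D_L$, and let $R<L$.
Then $V+\frac12\kappa\rho^2$ is realisable in $\D_R$ with the fields $\bm Q$
and $\bm P$ for every}
\begin{equation}
\kappa\ge L^2\max|\nabla^4V| . \label{equ:Global}
\end{equation}

To see this, take $\beta=2\kappa/3$ and $B_0=-\Lambda\beta L^2$ with
$\Lambda\ge1$. In $\D_L$,
\begin{equation}
|\bm P|=|B_0|-\tfrac12\beta z^2+\tfrac14\beta\rho^2+\varepsilon,\quad
\varepsilon=\frac{\beta^2\rho^2z^2}{4(|\bm P|+|P_z|)} . \label{equ:ModP}
\end{equation}
The $j$th derivatives of $\varepsilon$ are at most $C\beta L^{2-j}/\Lambda$ for
$j\le4$. Let $\chi$ be a smooth cutoff that equals one in $\D_R$ and vanishes
outside $\D_L$. We fix $\Lambda$, depending only on $R/L$, so that
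\begin{equation}
\tfrac16L^2\max|\nabla^4(\chi\varepsilon)|\le\beta/4 . \label{equ:Err}
\end{equation}
Then equation \ref{equ:Gamma} holds for $W=V-\chi\varepsilon$ and
$\gamma=\beta/2$. Adding $|\bm P|$ to $W+\gamma r^2$ gives
$V+\frac34\beta\rho^2$ in $\D_R$, up to a constant, as claimed.

Any smooth profile on $\D_R$ can be extended to such a $V$. Multiple wells,
boxes and rings are thus all available from one set of coils. In a small region
no added confinement is needed.

\emph{If $u$ is $C^4$ near a point and $\nabla^2u>0$ there, then $u$ is
realisable in a neighbourhood of that point, using only fields that are
polynomials of degree at most two.}

Place the point at the origin and write
$u=u(0)+\bm v\cdot\rr+u_2+O(r^3)$ with $u_2$ a quadratic form. For a constant
$B_1>0$ and a harmonic quadratic form $H$, put
\begin{equation}
\phi=\int_0^z(B_1+\bm v\cdot\rr+H)\,dz-\tfrac14v_z\rho^2+\phi_3(x,y),
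\end{equation}
where $\phi_3$ is a homogeneous cubic with
$\nabla^2\phi_3=-\partial_zH(x,y,0)$. Then $\phi$ is harmonic. The transverse
part of the static field $\BB_s=\nabla\phi$ is $\bm b+O(r^2)$, where
$\bm b=(v_xz-\frac12v_zx,\;v_yz-\frac12v_zy)$ depends on neither $B_1$ nor $H$.
Hence
\begin{equation}
|\BB_s|=B_1+\bm v\cdot\rr+H+|\bm b|^2/2B_1+O(r^3).
\end{equation}
Choose $B_1$ so large that $6\gamma\equiv\nabla^2(u_2-|\bm b|^2/2B_1)>0$, and
take $H=u_2-|\bm b|^2/2B_1-\gamma r^2$. The function
$E=u-|\BB_s|-\gamma r^2-u(0)+B_1$ then vanishes at the origin together with its
first and second derivatives. Let $W$ be $E$ times a cutoff of scale $L$ that
equals one in $\D_{L/2}$ and vanishes outside $\D_L$. We have
$|\nabla^4W|\le C/L$, so equation \ref{equ:Gamma} holds for small $L$. The sum
$|\BB_s|+W+\gamma r^2$ reproduces $u$ in $\D_{L/2}$ up to a constant.

Together with equation \ref{equ:Kato}, this shows that positivity of the
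Laplacian is the only local condition on a smooth non-constant TAP, apart from
a set of points of measure zero.

\subsection{Fine structure ($kR\gg1$)}

In a region of fixed size a positive Laplacian is not enough. There is a
further restriction, and it does not involve the strength of the fields.

\emph{Let $\chi$ be a smooth function supported in $\D_{1/2}$. There is a
constant $C$, depending only on $\chi$, such that every $u$ realisable in
$\D_R$ obeys, for every wave vector $\bm k$,}
\begin{equation}
\left|\int\chi(\rr/R)\,e^{i\bm k\cdot\rr}\,\nabla^2u\,d^3r\right|
\le\frac{C}{kR}\int_{\D_R}\nabla^2u\,d^3r . \label{equ:Bound}
\end{equation}

The reason is that a vacuum field can vanish on a line but not on a surface.
Bounds on the volume near such zeros are known in terms of the growth rate of
the field \cite{Naber}. Here we need a weighted bound that is independent of
that rate.

It suffices to prove equation \ref{equ:Bound} for a single field, since it can
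then be averaged over time. We take $R=2$, absorb the scaling into $\chi$, which
is now supported in $\D_1$, and put $\bm k$ along $z$. The case $k\le1$ follows
from $F\ge0$, so let $k>1$. We may assume $G\not\equiv0$. The symbols
$\partial G$ and $\partial^2G$ denote the tensors of first and second
derivatives. The proof has three steps.

\emph{(i) The neighbourhood of the zeros.} Assume for now that $|\BB|\le1$ in
$\D_{3/2}$. All derivatives of $\BB$ that we use are then bounded by constants
in $\D_{7/5}$. Each $\partial_j\BB$ is itself a vacuum field and has
$|\partial_j\BB|\le|G|$. We apply the lower bound of equation \ref{equ:Kato} to
these three fields, multiply by a cutoff and integrate by parts twice. This
yields
\begin{equation}
\int_{\D_{5/4}}\frac{|\partial G|^2}{|G|}\,d^3r\le C . \label{equ:J}
\end{equation}
We claim that for all $\lambda>0$
\begin{equation}
T(\lambda)\equiv\int_{\D_1\cap\{|G|>\lambda|\BB|\}}|G|\,d^3r\le C/\lambda^2 .
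\label{equ:T}
\end{equation}

For $\bm x\in\D_1$ with $g=|G(\bm x)|>0$, define $\ell>0$ by
\begin{equation}
\ell\,|\partial G(\bm x)|+C_1\ell^2=g/10 .
\end{equation}
Here $C_1$ is a constant bound on $|\partial^2G|$, taken large enough that
always $\ell\le1/4$. At every point $\bm y$ of the ball of radius $\ell$ about
$\bm x$,
\begin{equation}
|G(\bm y)-G(\bm x)|\le\frac g{10}\le\ell\,|\partial G(\bm y)|+2C_1\ell^2 .
\label{equ:Ball}
\end{equation}
One of the last two terms is at least $g/20$. Therefore
$g/\ell^2\le C(1+|\partial G|^2/|G|)$ throughout the ball. By Vitali's covering
lemma, countably many of these balls cover the set $G\ne0$ in $\D_1$ and become
disjoint when their radii are divided by five. Integrating over the smaller
balls and using equation \ref{equ:J}, we find
\begin{equation}
\sum_ig_i\ell_i\le C . \label{equ:Sum}
\end{equation}

Since $G(\bm x)$ is traceless, two of its eigenvalues have modulus at least
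$g/\sqrt6$. Slice the ball parallel to the plane of the corresponding
eigenvectors. By equation \ref{equ:Ball}, two points of one slice obey
$|\BB(\bm y)-\BB(\bm y')|\ge0.3\,g\,|\bm y-\bm y'|$. Where
$|G|>\lambda|\BB|$ we have $|\BB|<1.1\,g/\lambda$, so this set has diameter
below $8/\lambda$ in each slice. Its volume in the ball is at most
$C\ell/\lambda^2$, and it contributes at most $Cg\ell/\lambda^2$ to $T$.
Equation \ref{equ:Sum} now gives equation \ref{equ:T}.

\emph{(ii) Bounded fields.} Take $f$ as in equation \ref{equ:Lap} and put
$s=|G|/f\le|G|/|\BB|$. Summing equation \ref{equ:T} over the dyadic values
$\lambda=2^jk$ gives, within $\D_1$ and uniformly in $\eta$,
\begin{equation}
\int_{s\ge k}|G|\,s\,d^3r\le\frac Ck,\qquad
\int_{s\le2k}|G|\,s^3\,d^3r\le Ck . \label{equ:Dyadic}
\end{equation}
Let $\psi$ be smooth, with values in $[0,1]$, equal to one on $[0,1]$ and to
zero on $[4,\infty)$. Split $\nabla^2f=F_1+F_2$ with
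$F_1=\psi(s^2/k^2)\nabla^2f$. As $\nabla^2f\le|G|s$, the integral of $|F_2|$ is
at most $C/k$.

By equation \ref{equ:Lap}, $F_1$ is a smooth function of $\BB$ and $G$ that
vanishes for $s\ge2k$. Its derivative of order $i$ in $\BB$ and $j$ in $G$,
with $i+j\le2$, is at most $C|G|^{2-j}f^{-1-i}$. The chain rule gives
\begin{align}
|\partial_zF_1|&\le C\,(|G|s^2+s|\partial G|),\nonumber\\
|\partial_z^2F_1|&\le C\Big(|G|s^3+s^2|\partial G|
+s\frac{|\partial G|^2}{|G|}+s|\partial^2G|\Big).
\end{align}
In the second line the second term is bounded by the sum of the first and the
third. As $G$ and its derivatives are bounded,
\begin{equation}
|\partial_z^2(\chi F_1)|\le C\Big(|G|s^3+s\frac{|\partial G|^2}{|G|}+s\Big)
\end{equation}
for $s\le2k$, and the left side vanishes elsewhere. By equations \ref{equ:J}
and \ref{equ:Dyadic} its integral is at most $Ck$. Two integrations by parts
then bound $\int\chi e^{ikz}F_1$ by $C/k$. We let $\eta\to0$ and restore the
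scale of the field, obtaining
\begin{equation}
\left|\int\chi\,e^{ikz}F\,d^3r\right|\le\frac Ck\max_{\D_{3/2}}|\BB| .
\label{equ:Bounded}
\end{equation}

\emph{(iii) Arbitrary fields.} It remains to replace the field maximum by
$I=\int_{\D_2}F\,d^3r$. Put $B_c=|\BB(0)|$. Let $S$ be the maximum of
$(2-r)^2|G|$ over $\D_2$, attained at a point $\bm x$ at distance $\delta$ from
the boundary. Integration along a radius gives
\begin{equation}
|\BB(\rr)-\BB(0)|\le S/(2-r). \label{equ:Radial}
\end{equation}
Within $\delta/2$ of $\bm x$ we have $|G|\le4S/\delta^2$. The interior gradient
estimate then shows that $|G|\ge S/2\delta^2$ within $c\delta$ of $\bm x$.
Integrating equation \ref{equ:Kato} over this small ball gives
\begin{equation}
I\ge\frac{c\,\delta^3(S/\delta^2)^2}{B_c+2S/\delta}\ge\frac{c\,S^2}{B_c+S}.
\label{equ:I}
\end{equation}
If $B_c\le4S$, then $|\BB|\le6S\le CI$ in $\D_{3/2}$ by equations
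\ref{equ:Radial} and \ref{equ:I}, and equation \ref{equ:Bounded} gives the
result. If $B_c>4S$, then $|\BB|\ge B_c/2$ and $|G|\le4S$ in $\D_{3/2}$. In that
case $F$ is smooth, and $|F|+|\nabla F|\le CS^2/B_c\le CI$ in $\D_1$. One
integration by parts completes the proof of equation \ref{equ:Bound}.

The bound has the correct order, as a lattice shows.

\emph{There are absolute constants $c$ and $C$ such that, for $A>0$ and
$kR\ge1$, the potential}
\begin{equation}
u=A\cos kz+\tfrac12\kappa\rho^2 \label{equ:Lattice}
\end{equation}
\emph{is realisable in $\D_R$ if $\kappa\ge CAk^3R$, and is not realisable if
$\kappa<cAk^3R$.}

Suppose that it is realisable. We have $\nabla^2u=2\kappa-Ak^2\cos kz$, and
Wing's theorem requires $Ak^2\le2\kappa$. For a fixed $\chi\ge0$, the integral
on the left of equation \ref{equ:Bound} equals
$-\frac12Ak^2R^3\int\chi+O(\kappa R^2/k)$. The right side is at most
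$C\kappa R^2/k$. Hence $\kappa\ge cAk^3R$.

For the construction take $L=2R$ and $V=A\chi\cos kz$, with the cutoff used in
equation \ref{equ:Err}. Then $\nabla^4V$ is the real part of $e^{ikz}$ times a
function supported in $\D_L$ whose $j$th derivatives are at most $CAk^4L^{-j}$.
Two integrations by parts along the zero line show that equation \ref{equ:K}
holds for $V$ with
\begin{equation}
K_1(\nn)=\frac{CAk^4L^3}{(1+kL|n_z|)^2},\qquad\overline{K}_1\le CAk^3L^2 .
\end{equation}
In equation \ref{equ:Paint} this produces a background
$\gamma_\rho\rho^2+\gamma_zz^2$ with $0\le\gamma_\rho,\gamma_z\le CAk^3L$. For
any $\beta\ge4\gamma_z$, equations \ref{equ:Gamma} and \ref{equ:Err} allow us
to add $-\chi\varepsilon+(\frac12\beta-\gamma_z)r^2$. We also add $|\bm P|$.
The sum is equation \ref{equ:Lattice} with
$\kappa=\frac32\beta+2\gamma_\rho-2\gamma_z$. Every
$\kappa\ge2\gamma_\rho+4\gamma_z$ is obtained in this way.

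Thus Wing's theorem underestimates the required confinement by a factor of
order $kR$. Applied in a slightly smaller ball, equation \ref{equ:Bound} passes
to uniform limits, because the Laplacians converge weakly as positive measures.
The excluded lattices therefore cannot be approximated arbitrarily well either.

Our construction has $M\le C\kappa R^2$, while any realisation has
$M\ge\frac12\kappa R^2$. With $M$ now taken over $\D_{2R}$, the largest
amplitude of a lattice filling $\D_R$ is consequently of order $M/(kR)^3$,
compared with $M/(kR)^2$ on a line.

\subsection{Removing the field zeros ($B_m>0$)}\label{sec:zeros}

The exact constructions sweep a zero through the cloud, which would cause
Majorana losses. We remove it by adding a homogeneous field $B_m\nn$ to
$\bm Q$. The modulus becomes $(\alpha^2d^2+B_m^2)^{1/2}$ and is nowhere below
$B_m$. It exceeds $\alpha d$ by at most $B_m^2/2\alpha d$. Since
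$\nabla^2d=1/d$, the potential of equation \ref{equ:Paint} changes by an amount
$\delta u$ with
\begin{equation}
0\le\delta u\le\tfrac12\rho_m^2\,\nabla^2u_Q,\qquad\rho_m=B_m/\alpha .
\end{equation}
The error is of second order in $\rho_m$, the analogue of the radius of the
circle of death. The accompanying fields $\bm P$ and $\BB_s$ have no zeros in
the regions where they are used.

All our distributions involve bounded currents, and $|\BB|$ depends
continuously on the currents. They can therefore be replaced, with arbitrarily
small uniform error, by finitely many settings joined by short smooth ramps.
Between two fields $\bm Q$ we keep $B_m$ along the moving axis $\nn$. To pass
to $\bm P$ or $\BB_s$ we first raise the homogeneous field until it dominates.
Every three-dimensional potential constructed above is thus a uniform limit of
potentials generated by smooth periodic waveforms without zeros in the trapping
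region.

As in any TOP, the waveform must be fast compared with the atomic motion and
slow compared with the Larmor precession \cite{Petrich}. For a given waveform,
multiplying all fields by $\Gamma$ preserves the shape of the potential. It
raises the Larmor frequency by $\Gamma$ and the trap frequencies by only
$\sqrt\Gamma$, so both conditions can be met at sufficiently high field within
our linear Zeeman model.

\section{A matched double well}

As an application we consider the collider of reference \cite{Tiecke}. Two
wells at $z=\pm a$ are to have the same frequencies as the single \IP\ trap into
which they are released, whose axial curvature is $\beta$. Put
$E_0=\frac12\beta a^2$. The double TOP has the constant offset $-E_0$ and the
axial profile $[B_m^2+(\frac12\beta z^2-E_0)^2]^{1/2}$. Matching forces the
rotating field to be $B_m=2E_0$. This fixes the barrier at
\begin{equation}
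U_{\text{barrier}}=(\sqrt5-2)\,\mu E_0\approx0.236\,\mu E_0 ,
\end{equation}
and the wells agree with the single trap only to second order.

We ask instead for an even profile with $\bar\beta\le\beta$ whose wells are
exactly harmonic: $u-u(a)=\frac12\beta(|z|-a)^2$ for $||z|-a|\le w$, where
$0<w\le a/2$. Equation \ref{equ:Barrier}, applied between $\pm(a-w)$, gives
\begin{equation}
U_{\text{barrier}}\le\mu E_0\left[(1-w/a)^2+(w/a)^2\right]. \label{equ:Opt}
\end{equation}

This limit is reached with the original coils by modulating only the offset.
Write $B_0(t)=-\frac12\beta\zeta(t)^2$, so that the zeros lie at $\pm\zeta$,
and let $\tau(z)$ be the fraction of the period during which $\zeta<z$. On the
axis, for $z>0$,
\begin{equation}
u'(z)=\beta z\,[2\tau(z)-1].
\end{equation}
We choose $\tau=0$ below $a-w$, $\tau=1$ above $a+w$, and $\tau=1-a/2z$ in
between. This function is non-decreasing because $w\le a/2$. It describes a
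waveform in which $\zeta$ rests at $a-w$ and at $a+w$, and $1/\zeta$ sweeps
linearly from one to the other. We find $u'=\beta(z-a)$ in the well and
$u'=-\beta z$ on the barrier, which gives equality in equation \ref{equ:Opt}.
The optimal barrier is 2.1 times that of the double TOP for $w=a/2$, and the
ratio approaches 4.2 as $w\to0$. A rotating field $B_m$ removes the zeros from
the axis and changes the profile by at most $B_m$.

Much of the gain survives with a substantial rotating field and a simple
waveform. Take $B_m=E_0/4$ and switch the offset between the two values
$-E_0\pm\sqrt3E_0/4$, spending equal times and whole numbers of rotations at
each. With $b=\frac12\beta z^2-E_0$ the profile is
\begin{equation}
u=\frac12\sum_\pm\sqrt{\frac{E_0^2}{16}+\Big(b\pm\frac{\sqrt3}4E_0\Big)^2}\,.
\end{equation}
It is even and strictly convex in $b$, so the minima lie at $z=\pm a$. There
$|\BB|=E_0/2$ and $u''=\beta^2a^2B_m^2/|\BB|^3=\beta$. In the elongated-trap
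approximation of reference \cite{Tiecke}, with radial gradient $\alpha$, the
radial curvature is
$\alpha^2(1-B_m^2/2|\BB|^2)/|\BB|=7\alpha^2/4E_0$. Both frequencies therefore
match those of the single trap with offset $4E_0/7$, without a change of
$\alpha$ or $\beta$. Setting $b=-E_0$ gives a barrier of $0.537\,\mu E_0$,
which is 2.3 times that of the double TOP.

In these axial designs the radial frequency still varies with $z$. Equation
\ref{equ:Global} removes that defect. Let $V(z)$ be smooth and equal to
$\frac12\kappa_z(|z|-a)^2$ around the wells, with a barrier of any height and
shape between them. After a cutoff outside the region of interest, both
\begin{equation}
V(z)+\tfrac12\kappa\rho^2\quad\text{and}\quad
\tfrac12\kappa_zz^2+\tfrac12\kappa\rho^2
\end{equation}
are realisable with the same, sufficiently large, $\kappa$. Each well is then an
exact translate of the final trap in all three dimensions. A cloud that lies
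within the harmonic part of its well keeps its shape after the switch until it
meets the other cloud. A linear term can be included to cancel gravity.

\section{Conclusions and outlook}

We have shown that the double TOP belongs to a universal family of traps.
Time averaging generates every axial profile whose negative curvature does not
exceed the curvature of the field. In three dimensions it generates every smooth
potential on top of a radial confinement, and locally every smooth potential
with positive Laplacian. Equation \ref{equ:Bound} limits the fine structure,
with an order that our construction attains. For the matched double well we
obtained the optimal barrier and a waveform that produces it.

The constants in the lattice threshold remain to be determined. We have treated
the coil fields as ideal polynomials and have not calculated micromotion or
spin-flip rates at finite modulation frequency. These will decide how much
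detail can be painted in a given apparatus. The two-level double well needs no
new field geometry and would be a natural first experimental test.

\end{document}
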